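\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\An}{\mathcal A}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remarks}{Remarks}[section]

\begin{document}
\title{The Hebey--Vaugon conjecture for continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hebey--Vaugon conjecture is the strict inequality which solves the equivariant Yamabe problem. For smooth metrics it follows from work of E.~Hebey, M.~Vaugon and F.~Madani and from the positive mass theorem. We prove, in every dimension and with no curvature assumption, that it holds uniformly on a $C^0$ neighborhood of any continuous metric satisfying its hypothesis. We also prove that it holds for continuous $W^{1,p}$ metrics exactly when $p>2$. This gives minimizers for continuous $W^{1,n}$ metrics, and the exponent $n$ is optimal.
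\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n\geq3$, on which a compact Lie group $G$ acts smoothly. Invariant will mean $G$-invariant. We write $O_G(P)$ for the orbit of $P$ and $\omega_n$ for the volume of the unit sphere $(S_n,g_{can})$, and we put
$$m=\inf_{P\in M}\mathrm{card}\,O_G(P),\quad Y_n=n(n-1)\omega_n^{2/n},\quad N=\frac{2n}{n-2},\quad a=\frac{4(n-1)}{n-2}.$$
The equivariant Yamabe constant of an invariant metric $g$ is
$$\mu_G(g)=\inf_uJ(u^{\frac4{n-2}}g),\qquad J(g)=\frac{\int_MR_g\,dv_g}{\vol(g)^{\frac{n-2}n}},$$
where $u$ ranges over the smooth positive invariant functions. E.~Hebey and M.~Vaugon \cite{HV} asked whether this infimum is attained. They reduced the question to the following statement.

\medskip
\paragraph{\textsc{Hebey--Vaugon conjecture}}\emph{Assume that}
\begin{equation}\tag{H}\label{H}
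(M,g)\text{ is not conformal to }(S_n,g_{can}),\text{ or }G\text{ has no fixed point.}
\end{equation}
\emph{Then}
\begin{equation}\label{HV}
\mu_G(g)<Y_n\,m^{2/n}.
\end{equation}

For trivial $G$ and smooth $g$, this is the theorem of T.~Aubin \cite{Aub} and R.~Schoen \cite{Sch}. Let $\omega(P)$ be the order of vanishing of the Weyl tensor at a point $P$ of a minimal orbit. Hebey and Vaugon treated the case $\omega(P)\leq2$ and, using the positive mass theorem, the case $\omega(P)>(n-6)/2$. F.~Madani reached $\omega(P)\leq15$, hence $n\leq37$, in \cite{Mad1}, and then all $\omega(P)\leq(n-6)/2$ in \cite{Mad2}. The positive mass theorem of R.~Schoen and S.-T.~Yau \cite{SY} is now available in every dimension; see S.~Brendle and Y.~Wang \cite{BW} and their references. The smooth case is therefore known.

\begin{theorem}[\cite{HV,Mad1,Mad2}, with \cite{SY,BW}]\label{known}
The conjecture is true for smooth metrics.
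\end{theorem}

For $n=3$, T.~Wang and X.~Yao \cite{WY} lowered the constant in \eqref{HV} under topological assumptions. For rough metrics much less is known, even when $G$ is trivial. Madani \cite{Mad0} studied $W^{2,p}$ metrics which are smooth near a point. H.~Zhang \cite{Zh} showed that the strict inequality implies existence for $W^{1,p}$ metrics with $p>n$. R.~Avalos, A.~Cogo and A.~Royo Abrego \cite{ACR1} solved the Yamabe problem on orientable $3$-manifolds for $W^{2,p}$ metrics with $p>3$, and in \cite{ACR2} for $p>2$ under a condition on the Cotton tensor.

We consider continuous metrics. Such a metric $g$ is called \emph{conformal to the sphere} if there is a homeomorphism $F\in W^{1,n}(M,S_n)$ such that $F^*g_{can}$ is a multiple of $g$ at almost every point. For smooth $g$ this is the usual notion \cite{LF}.

The functional $J$ makes sense as soon as $g\in C^0\cap W^{1,2}$ (compare \cite{LL}). Let $b$ be a smooth metric with connection $\nabla$, and let $T$ be the difference of the Christoffel symbols of $g$ and $b$. Then $R_g\,dv_g=(\dv_bZ_g+Q_g)\,dv_b$, where
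$$Z_g^i=\frac{dv_g}{dv_b}\bigl(g^{jl}T^i_{jl}-g^{ij}T^l_{jl}\bigr),\qquad Q_g=\frac{dv_g}{dv_b}\tr_g\Ric_b+\nabla g*\nabla g,$$
and $*$ denotes a contraction whose coefficients are smooth functions of $g$. So $J(u^{4/(n-2)}g)=E_g(u)/\|u\|_N^2$, with
\begin{equation}\label{E}
E_g(u)=a\int|du|_g^2\,dv_g+\int\bigl(Q_gu^2-Z_g(u^2)\bigr)\,dv_b.
\end{equation}
By approximation, $E_g$ is independent of $b$ and conformally covariant.

\medskip
\paragraph{\textbf{Main theorem}}\emph{Let $g$ be a continuous invariant metric satisfying \eqref{H}.}
\begin{enumerate}
\item \emph{There is $\delta>0$ such that}
$$\sup\bigl\{\mu_G(g'):\ g'\text{ smooth and invariant},\ |g'-g|_g\leq\delta\bigr\}<Y_n\,m^{2/n}.$$
\emph{If $G$ has no fixed point, or if $M$ is not homeomorphic to $S_n$, then $\delta$ can be chosen to depend only on $n$.}
\item \emph{If $g\in W^{1,p}$ for some $p>2$, then $g$ satisfies \eqref{HV}.}
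\end{enumerate}
\emph{The range $p>2$ is optimal: for every $n\geq3$, inequality \eqref{HV} fails for a continuous $W^{1,2}$ metric on the $n$-torus, with $G$ trivial.}

\begin{corollary}\label{cor}
Let $g\in C^0\cap W^{1,n}$ be an invariant metric satisfying \eqref{H}. Then $\mu_G(g)$ is attained by an invariant function $u\in H^1(M)$ which is positive almost everywhere. This is false if $W^{1,n}$ is replaced by $W^{1,p}$ with $2\leq p<n$.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item The main theorem contains Theorem \ref{known}, since a group of isometries may be replaced by its closure. We use the smooth positive mass theorem, but not Theorem \ref{known}.
\item We do not know whether the last assertion of item (1) extends to all metrics $K^{-1}g\leq g'\leq Kg$ with $K$ large. Our proof needs $K$ close to $1$.
\end{enumerate}
\end{remarks}

A continuous metric has no Taylor expansion, so the test functions of \cite{HV,Mad1,Mad2} are not available. In Section \ref{s2} we replace the metric by a $C^{1,1/2}$ metric which keeps the lower bound for $J$ on all conformal factors that are not too concentrated. The metric evolves forward in time, a family of conformal factors evolves backward, and Brouwer's theorem selects their weights. In Section \ref{s3} we prove a rigidity theorem for the metrics obtained in this way, after a minimal orbit has been opened into cylindrical ends.

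Several ideas come from earlier work. R.~Bamler \cite{Bam} used the Ricci--DeTurck flow to study scalar curvature under $C^0$ convergence, and our norms are modelled on those of H.~Koch and T.~Lamm \cite{KL}. The coupling with a backward equation goes back to G.~Perelman \cite{Per}. Forward-backward flows for the Einstein--Hilbert action are studied in \cite{RW}, and convex combinations of Yamabe metrics occur in \cite{Mac}. Correcting a bubble by means of the conformal Killing operator is an idea of S.~Brendle \cite{Bre}.

Throughout, $\Delta=\tr\nabla^2$. The constants $C,c>0$ depend only on $n$, while $C'$ may depend on other fixed data. H\"older seminorms are taken with parallel transport along geodesics of length at most $1$.

\section{Regularization of the metric}\label{s2}

A smooth metric $b$ has \emph{geometry bounded by $A$} if its injectivity radius is at least $1/A$ and $|\nabla^i\Rm_b|\leq A$ for $i\leq6$. Let $\mu\geq0$ and $N\leq q<\infty$. A sequence $(g_j)$ of smooth invariant metrics \emph{satisfies $S(\mu,q)$} if there are $\e_j\to0$ such that
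$$E_{g_j}(u)\geq\mu\|u\|_{L^N(g_j)}^2-\e_j\|u\|^2_{L^q(b)}$$
for all positive invariant $u\in C^1(M)$. This property does not depend on $b$. It is preserved when all the $g_j$ are multiplied by one smooth positive invariant function.

\begin{theorem}\label{reg}
Given $A\geq1$, $q\geq N$ and $0<\eta\leq1/2$, there is $\delta=\delta(n,A,q,\eta)>0$ with the following property. Let $b$ be invariant with geometry bounded by $A$. Let $(g_j)$ satisfy $S(\mu,q)$ and $|g_j-b|_b\leq\delta$. Then there is an invariant metric $\hat g$ with $\|\hat g-b\|_{C^{1,1/2}}\leq\eta$ such that $J(e^{2\psi}\hat g)\geq\mu$ for every invariant $\psi$ satisfying
\begin{equation}\label{adm}
\|d\psi\|_{C^{1/2}}\leq A,\qquad\mu e^{2\psi}\leq A\Bigl(\int_Me^{n\psi}dv_b\Bigr)^{2/n}.
\end{equation}
\end{theorem}

We first describe the evolution. Put $\F(g)=\int R_g\,dv_g-\mu\vol(g)^{(n-2)/n}$. By \eqref{E}, $\F$ is continuous in the $C^1$ topology. Fix $\beta_1,\dots,\beta_l\geq0$ with sum $1$. For a metric $g$ and functions $\phi_1,\dots,\phi_l$, set
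$$\theta_i=\frac{\beta_ie^{(n-2)\phi_i}}{\sum_j\beta_je^{(n-2)\phi_j}},\qquad V_i=\mu\,e^{2\phi_i}\vol(e^{2\phi_i}g)^{-2/n}.$$
A bar denotes the average over $i$ with weights $\theta_i$; for instance $\ov{d\phi}=\sum\theta_i\,d\phi_i$. Let $W_g^i=g^{jk}T^i_{jk}$ be the DeTurck vector field, and define
$$W=W_g-(n-2)\,\ov{\mathrm{grad}_g\phi},\qquad\mathcal B=\ov{d\phi\otimes d\phi}-\ov{d\phi}\otimes\ov{d\phi}.$$
Our system is
\begin{align}
\partial_tg&=-2\Ric_g+\mathcal L_{W_g}g-2(n-2)\,\ov{d\phi\otimes d\phi}-2(n-2)^2\mathcal B,\label{f1}\\
(\partial_t+\Delta_g)\phi_i&=\frac{R_g}{n-1}+W\phi_i-\frac{n-2}2\bigl(|d\phi_i|_g^2-\ov{|d\phi|_g^2}\bigr)-\frac{nV_i-(n-2)\ov V}{2n(n-1)}.\label{f2}
\end{align}

\begin{lemma}\label{mono}
Along a smooth solution of \eqref{f1}--\eqref{f2}, the sum $\sum_i\beta_i\F(e^{2\phi_i}g)$ is nondecreasing.
\end{lemma}

\begin{proof}
In this proof, derivatives and norms are those of $g$. Let $\tilde g_i=e^{2\phi_i}g$, let $\mathcal R_i$ be its trace-free Ricci tensor, and let
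$$S_i=e^{2\phi_i}R_{\tilde g_i}-V_i=R_g-2(n-1)\Delta\phi_i-(n-1)(n-2)|d\phi_i|^2-V_i.$$
Since $d\theta_i=(n-2)\theta_i(d\phi_i-\ov{d\phi})$, we have
$$\mathcal L_Wg=\mathcal L_{W_g}g-2(n-2)\ov{\nabla^2\phi}-2(n-2)^2\mathcal B.$$
Hence
$$(\partial_t-\mathcal L_W)g=-2\bigl(\Ric_g-(n-2)\,\ov{\nabla^2\phi-d\phi\otimes d\phi}\bigr).$$
The trace-free part of the right side is $-2\ov{\mathcal R}$. Combining its trace with \eqref{f2}, we find
$$(\partial_t-\mathcal L_W)\tilde g_i=e^{2\phi_i}(-2\ov{\mathcal R}+2\sigma_ig),\qquad\sigma_i=\frac{S_i-\ov S}{2(n-1)}+\frac{\ov S}{n(n-1)}.$$
The functional $\F$ is invariant under diffeomorphisms, so its first variation gives
$$\frac d{dt}\F(\tilde g_i)=\int\bigl(2\langle\mathcal R_i,\ov{\mathcal R}\rangle+(n-2)\sigma_iS_i\bigr)e^{(n-2)\phi_i}dv_g.$$
After multiplying by $\beta_i$ and summing, the integrand is a positive multiple of
$$2|\ov{\mathcal R}|^2+\frac{n-2}{2(n-1)}\,\ov{(S-\ov S)^2}+\frac{n-2}{n(n-1)}\,\ov S^{\,2}\geq0.\qedhere$$
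\end{proof}

Next come the linear estimates. Assume that $b$ has geometry bounded by $1$, and let $0<\tau<1/4$. For tensors on $M\times[\tau,1]$ put
\begin{gather*}
|v|_t=\|v(t)\|_\infty+t^{1/4}[v(t)]_{C^{1/2}},\qquad\|v\|_{(\sigma)}=\sup_tt^\sigma|v|_t,\\
\mathcal C(f)=\sup_{x\in M,\ \sqrt\tau\leq r\leq1}r^{-n}\int_\tau^{r^2}\!\!\int_{B_x(r)}|f|,\\
\|v\|_{\mathcal G}=\|v\|_{(1/2)}+\mathcal C(|v|^2)^{1/2},\qquad\|f\|_{\mathcal Y}=\sup t|f|+\mathcal C(f).
\end{gather*}
Thus $\||v||v'|\|_{\mathcal Y}\leq\|v\|_{\mathcal G}\|v'\|_{\mathcal G}$. The unknowns will be continuous fields measured in the norms
\begin{gather*}
\|w\|_{\rm I}=\sup|w|+\|\nabla w\|_{\mathcal G},\qquad\|w\|_{\rm II}=\sup\frac{|w|}{1+|\log t|}+\|\nabla w\|_{\mathcal G},\\
\|w\|_{\rm III}=\sup|w|+\|\nabla w\|_{(1/4)}.
\end{gather*}

\begin{lemma}\label{lin}
Let $f=f_0+\dv f_1$ with $\|f_0\|_{\mathcal Y}+\|f_1\|_{\mathcal G}\leq K$, and put
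$$w^+(t)=\int_\tau^te^{(t-s)\Delta_b}f(s)\,ds,\qquad w^-(t)=\int_t^1e^{(s-t)\Delta_b}f(s)\,ds.$$
Then
\begin{gather}
\|w^+\|_{\rm I}+\|w^-\|_{\rm II}\leq CK,\qquad\|w^-\|_{\rm III}\leq C\bigl(\sup t^{3/4}|f_0|+\|f_1\|_{(1/4)}\bigr),\notag\\
\int_M\exp\bigl(c|w^-(\tau)|/K\bigr)dv_b\leq C'(M,b).\label{JN}
\end{gather}
If $h_0$ is a smooth tensor and $\tau$ is small enough in terms of $h_0$, then $\|e^{(t-\tau)\Delta_b}h_0\|_{\rm I}\leq C\|h_0\|_\infty$.
\end{lemma}

\begin{proof}
For $\rho\leq1$, $i\leq2$ and $j\leq1$, the heat kernel satisfies the standard bounds
\begin{equation}\label{hk}
|\nabla_x^i\nabla_y^jH_\rho(x,y)|\leq C\rho^{-(n+i+j)/2}e^{-c\,d(x,y)^2/\rho}.
\end{equation}
They imply
\begin{equation}\label{sg}
\begin{split}
\|\nabla^ie^{\rho\Delta}f_0(s)\|_\infty&\leq C\rho^{-i/2}\|f_0(s)\|_\infty,\\
\|\nabla^ie^{\rho\Delta}\dv f_1(s)\|_\infty&\leq C\rho^{-(i+1)/2}\min(1,\rho/s)^{1/4}|f_1|_s.
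\end{split}
\end{equation}
To obtain the factor $(\rho/s)^{1/4}$ at $x$, subtract from $f_1$ an extension of $f_1(x)$ whose $C^1$ norm is at most $C|f_1(x)|$, and apply the first line to the divergence of this extension.

\emph{Pointwise bounds.} Suppose that $|f_0|\leq s^{-\sigma-1/2}$ and $|f_1|_s\leq s^{-\sigma}$, where $\sigma$ is $1/4$ or $1/2$. For $\rho\leq s$, \eqref{sg} gives
$$|\nabla^ie^{\rho\Delta}f(s)|\leq C\rho^{-i/2-1/4}s^{-\sigma-1/4}.$$
So the increment of $\nabla e^{\rho\Delta}f(s)$ over a length $d$ is at most $C\rho^{-3/4}\min(1,d/\sqrt\rho)s^{-\sigma-1/4}$. Taking $\rho=s-t$ and integrating, we get $\|\nabla w^-\|_{(\sigma)}\leq C$ and the required bounds for $|w^-|$.

From now on $K=1$. The same calculation handles the part $s\geq t/2$ of $w^+$. The $i$-th derivative of the part $s\leq t/2$ is at most $Ct^{-i/2}$. For $f_1$ this follows from \eqref{sg}. For $f_0$ it follows from \eqref{hk} and $\mathcal C(f_0)\leq1$, on covering $M$ by balls of radius $\sqrt t$. The pointwise bounds for $e^{(t-\tau)\Delta}h_0$ follow from \eqref{sg} when $t\geq2\tau$. When $t\leq2\tau$ they hold for small $\tau$, because $e^{\rho\Delta}h_0$ is bounded in $C^2$.

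\emph{Integral bounds.} Fix $x$ and $r\in[\sqrt\tau,1]$, and let $\mathcal Q=B_x(2r)\times[\tau,\min(1,4r^2)]$. Then $\iint_{\mathcal Q}(|f_0|+|f_1|^2)\leq Cr^n$. The local energy inequality gives
$$\int_\tau^{r^2}\!\!\int_{B_x(r)}|\nabla w^+|^2\leq Cr^n\sup|w^+|^2+C\iint_{\mathcal Q}\bigl(|w^+||f_0|+|f_1|^2\bigr)\leq Cr^n.$$
It applies in the same way to $e^{(t-\tau)\Delta}h_0$.

Write $w^-=w_0+w_1+w_2$, where $w_0$ comes from $1_{\mathcal Q}f_0$ and $w_1$ from $\dv(1_{\mathcal Q}f_1)$. By \eqref{hk}, on $B_x(r)\times[\tau,r^2]$,
$$|\nabla w_2|\leq C\int_{4r^2}^\infty s^{-3/2}ds+C\int_0^\infty\rho^{-3/2}e^{-cr^2/\rho}d\rho\leq C/r.$$
The energy inequality gives $\|w_1(\tau)\|_2^2+\iint|\nabla w_1|^2\leq Cr^n$. Put $y(s)=\sqrt s\,\|1_{\mathcal Q}f_0(s)\|_2$, extended by zero. Then $\int y^2\leq Cr^n$ and
$$\|\nabla w_0(t)\|_2\leq\int_t^\infty\frac{y(s)\,ds}{\sqrt{s(s-t)}}=\int_1^\infty\frac{y(\lambda t)\,d\lambda}{\sqrt{\lambda(\lambda-1)}}.$$
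Minkowski's inequality yields $\iint|\nabla w_0|^2\leq Cr^n$. This bounds $\mathcal C(|\nabla w^-|^2)$.

Finally, $\|w_0(\tau)\|_1\leq Cr^n$. Hence the mean oscillation of $w^-(\tau)$ on $B_x(r)$ is at most $C$. For $r<\sqrt\tau$ this follows from the gradient bound. The $L^1$ and energy estimates on all of $M$ give $\|w^-(\tau)\|_1\leq C'(M,b)$. The John--Nirenberg inequality now gives \eqref{JN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $\alpha>0$ be small and take $\delta=\alpha^2$. Multiply all metrics by $(A/\alpha)^2$. Then $b$ has geometry bounded by $1$ and $|\Rm_b|\leq\alpha^2$. The two constants $A$ in \eqref{adm} may be replaced by $\alpha$ and $\alpha^2$. We will find $\hat g$ with $\|\hat g-b\|_{C^{1,1/2}}\leq\alpha^{7/4}$. At the original scale this norm is at most $CA^{3/2}\alpha^{1/4}$, which is less than $\eta$ for small $\alpha$.

1. Fix $j$, functions $\psi_1,\dots,\psi_l$ as in the statement, and weights $\beta$. Choose $\tau$ as in Lemma \ref{lin} for $h_0=g_j-b$. We solve \eqref{f1}--\eqref{f2} on $[\tau,1]$ with
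$$g(\tau)=g_j,\qquad\phi_i(1)=\psi_i.$$
Write $g=b+h$, $\phi_i=w+\lambda_i$ and $\lambda_i=\psi_i+\chi_i$, with $w(1)=\chi_i(1)=0$. Equation \eqref{f2} is the sum of the two equations
\begin{align*}
(\partial_t+\Delta_g)w&=\frac{R_g}{n-1}+Ww-\frac{n-2}2\bigl(|dw|_g^2-\ov{|d\phi|_g^2}\bigr)+\frac{(n-2)\ov V}{2n(n-1)},\\
(\partial_t+\Delta_g)\lambda_i&=W\lambda_i-\frac{n-2}2\langle2dw+d\lambda_i,d\lambda_i\rangle_g-\frac{V_i}{2(n-1)},
\end{align*}
which we impose separately. Recall that
$$-2\Ric_g+\mathcal L_{W_g}g=g^{ik}\nabla_i\nabla_kh+\nabla h*\nabla h+1*\Rm_b.$$
Put $\Theta=|\nabla h|+|dw|+\max_i|d\lambda_i|$. The equations express each left side below as $f_0+\dv f_1$:
$$\begin{array}{lll}
(\partial_t-\Delta_b)h:&f_1=h*\nabla h,&|f_0|\leq C(\Theta^2+\alpha^2),\\[2pt]
(\partial_t+\Delta_b)w:&f_1=1*\nabla h+h*dw,&|f_0|\leq C(\Theta^2+\alpha^2+\max_iV_i),\\[2pt]
(\partial_t+\Delta_b)\chi_i:&f_1=-d\psi_i+h*d\lambda_i,&|f_0|\leq C(\Theta|d\lambda_i|+V_i).
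\end{array}$$
Consider the complete set of invariant fields with
$$\|h\|_{\rm I}\leq\alpha^{7/4},\qquad\|w\|_{\rm II}\leq\alpha^{9/10},\qquad\max_i\|\chi_i\|_{\rm III}\leq\alpha^{9/10}.$$
On this set $|h|_t\leq C\alpha^{7/4}$ and $\max_i|d\lambda_i|\leq C\alpha^{9/10}t^{-1/4}$. Hence $\|\Theta^2\|_{\mathcal Y}\leq C\alpha^{9/5}$, independently of $l$. Also $|\phi_i-\psi_i|\leq2\alpha^{9/10}(1+|\log t|)$, so $V_i\leq C\alpha^2t^{-1/8}$. By Lemma \ref{lin}, Duhamel's formula produces new fields whose three norms are at most $C\alpha^{9/5}$, $C\alpha^{7/4}$ and $C\alpha$. The set is therefore preserved.

Differences are estimated in the same way. Indeed the $\theta_i$ do not depend on $w$, and $\sum|\theta_i-\theta_i'|\leq C\max|\chi_i-\chi_i'|$. Moreover $|V_i-V_i'|$ is at most $C\alpha^2t^{-1/4}$ times the norm of the difference of the fields. Thus every term has Lipschitz constant at most $C\alpha^{9/10}$, except $1*\nabla h$, whose constant is at most $C$. For the norm
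$$\alpha^{-1/2}\|h\|_{\rm I}+\|w\|_{\rm II}+\max_i\|\chi_i\|_{\rm III}$$
we obtain a contraction of ratio $C\alpha^{2/5}$. Its fixed point depends continuously on $\beta$. Let $g^\beta$ be the resulting metric at time $1$.

2. The solution is bounded in $C^{1,1/2}(M)$. By the equations it is H\"older continuous in time with values in $C^0$, hence in $C^1$ by interpolation. Interior Schauder estimates, applied alternately to \eqref{f1} and \eqref{f2}, show that it is smooth for $\tau<t<1$. So Lemma \ref{mono} applies, and its conclusion extends to $[\tau,1]$ by continuity.

Let $u_i=e^{(n-2)\phi_i(\tau)/2}$. If $\alpha$ is small in terms of $n$ and $q$, then \eqref{JN} with $K=C\alpha^{7/4}$ bounds $\|u_i\|_q$ independently of $j$ and $\beta$. Property $S(\mu,q)$ gives
$$\sum_i\beta_i\F(e^{2\psi_i}g^\beta)\geq\sum_i\beta_i\F(e^{2\phi_i(\tau)}g_j)\geq-C'\e_j.$$

3. The functions $y_i(\beta)=\F(e^{2\psi_i}g^\beta)+C'\e_j$ are continuous on the simplex and satisfy $\sum\beta_iy_i(\beta)\geq0$. Let $y_i^-=\max(-y_i,0)$. By Brouwer's theorem, the map $\beta_i\mapsto(\beta_i+y_i^-)/(1+\sum_ky_k^-)$ has a fixed point. There $y_i^-=\beta_i\sum_ky_k^-$. If the last sum were positive, we would have $y_i<0$ whenever $\beta_i>0$, which is impossible. Hence all $y_i\geq0$ at this point.

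The invariant metrics with $\|\hat g-b\|_{C^{1,1/2}}\leq\alpha^{7/4}$ form a compact set in $C^1$. Letting $j\to\infty$, we find one of them with $\F(e^{2\psi_i}\hat g)\geq0$ for all $i\leq l$. The finite intersection property gives one which works for every $\psi$.
\end{proof}

\section{Generalization of the Aubin--Schoen theorem}\label{s3}

Let $O_G(P)$ have $m<\infty$ points, let $G_P$ be the stabilizer of $P$, and let $X=M\setminus O_G(P)$. We assume that $X$ carries a smooth invariant metric $b$ with cylindrical ends. By this we mean that a punctured neighborhood of $P$ is identified with $\{x\in\R^n:|x|>1\}$, that $b=|x|^{-2}dx^2$ there, that $G_P$ acts on it orthogonally, and that its images under $G$ are $m$ disjoint ends.

\begin{theorem}\label{rig}
There are $V_0>0$ and $\eta_0\in(0,1/2)$, depending only on $n$, with the following property. Let $\hat g$ be an invariant metric on $X$ with $\|\hat g-b\|_{C^{1,1/2}}\leq\eta\leq\eta_0$. Suppose that
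\begin{equation}\label{spec}
E_{\hat g}(u)\geq\int_XVu^2dv_{\hat g}
\end{equation}
for all $u\in H^1(X)$ and all invariant $V$ with $0\leq V\leq V_0$ and $\|V\|_{L^{n/2}(\hat g)}\leq Y_nm^{2/n}$. Then $m=1$, and there is a conformal $C^1$ diffeomorphism from $(X,\hat g)$ onto $\R^n$.
\end{theorem}

Taking $V$ proportional to $|u|^{N-2}$, we see that every invariant $u\in H^1(X)$ satisfies
\begin{equation}\label{sob}
E_{\hat g}(u)\geq Y_nm^{2/n}\|u\|_N^2\qquad\text{provided that}\quad m\|u\|_\infty^N\leq(V_0/Y_n)^{n/2}\|u\|_N^N.
\end{equation}
We use \eqref{sob} twice, both times with $m\|u\|^N_\infty\leq C\|u\|_N^N$. This determines $V_0$.

No decay of $\hat g-b$ is assumed, so we first need good coordinates. Give $\R^n_*=\R^n\setminus\{0\}$ the cylindrical metric $|x|^{-2}dx^2$. Put $s=\log|x|$ and $\An(j,l)=\{|s-j|<l\}$. We regard metrics and their perturbations as symmetric matrices. For a matrix $L$, let
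$$\mathrm{sym}_0L=L+L^t-\tfrac2n(\tr L)I,\qquad L^\circ=\frac{nL}{\tr L}-I.$$
The conformal Killing operator is $\D\xi=\mathrm{sym}_0D\xi$. On an annulus, Korn's inequality $\|\xi\|_{H^1}\leq C'\|\D\xi\|_{L^2}$ holds for fields orthogonal to $\ker\D$; see \cite{Dain}.

\begin{lemma}\label{gauge}
Let $h$ be symmetric, trace-free and $G_P$-invariant on $\R^n_*$, with $\|h\|_{C^{1,1/2}}\leq\eta$ small. There is a $G_P$-equivariant diffeomorphism $F$ of $\R^n_*$ with the following properties. On each $\An(j,9)$ it is $C\eta$-close in $C^{2,1/2}$ to an isometry of the cylinder, which is the identity for $j=0$. The tensor $k=(F_*(I+h))^\circ$ satisfies $\|k\|_{C^{1,1/2}}\leq C\eta$, and
\begin{equation}\label{loc}
\|k\|_{H^1(\An(\sigma,1))}\leq C\|k-\D\xi\|_{H^1(\An(\sigma,9))}+C\eta\|k\|_{H^1(\An(\sigma,9))}
\end{equation}
for all $\sigma\in\R$ and all vector fields $\xi\in H^2_{loc}$.
\end{lemma}

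\begin{proof}
1. We construct a projection $\Pi$ onto the tensors of the form $\D\xi$. Let $y$ be symmetric and trace-free. For $j\in\mathbb Z$, let $\xi_j\perp\ker\D$ minimize $\|y-\D\xi\|_{L^2(\An(j,3))}$. By Korn's inequality and interior estimates for $\D^*\D$, the linear map $y\mapsto\xi_j|_{\An(j,2)}$ is bounded from $H^1$ to $H^2$ and from $C^{1,1/2}$ to $C^{2,1/2}$.

Let $\kappa_j$ be the orthogonal projection of $\xi_{j+1}-\xi_j$ onto $\ker\D$ in $L^2(\{j<s<j+1\})$. Let $\chi_j=\chi(s-j)$, where $\chi$ is smooth, $\chi=0$ below $1/3$ and $\chi=1$ above $2/3$. On $\{j\leq s\leq j+1\}$ define
$$\xi^\sharp=\xi_j+\chi_j(\xi_{j+1}-\xi_j),\qquad\Pi y=\D\xi^\sharp-\D(\chi_j\kappa_j).$$
These definitions match for consecutive $j$. We have $\|\Pi y\|_{H^1(\An(j,3))}\leq C\|y\|_{H^1(\An(j,6))}$. If $y=\D\xi$ on $\An(j,6)$, then $\Pi y=y$ on $\An(j,3)$.

Now let $\|y\|_{C^{1,1/2}}\leq1$. Split $\kappa_j=\kappa_j^-+L_jx+\kappa_j^+$ into its constant, linear and quadratic parts. Each part lies in $\ker\D$, and $L_j\in\R I\oplus\mathfrak{so}(n)$. The fields $\kappa_j^\pm$ and their derivatives have cylindrical norm at most $Ce^{\pm(s-j)}$. Therefore
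$$\zeta=\xi^\sharp-\sum_j\chi_j\kappa_j^--\sum_j(\chi_j-1)\kappa_j^+,\qquad L(s)=-\sum_j\chi_j'(s)L_j$$
are bounded in $C^{2,1/2}$. They depend linearly on $y$, and
$$\Pi y=\mathrm{sym}_0\bigl(D\zeta+|x|^{-2}Lxx^t\bigr)=\D\Bigl(\zeta+\Bigl(\int_0^sL\Bigr)x\Bigr).$$
So $\Pi$ is a bounded projection of $C^{1,1/2}$. All these operations commute with $O(n)$.

2. For small $y$ in the range of $\Pi$, put
$$\Xi=I+D\zeta+|x|^{-2}L(x+\zeta)x^t,\qquad\hat k=\bigl((\Xi^{-1})^t(I+h)\Xi^{-1}\bigr)^\circ.$$
The map $(y,h)\mapsto\hat k$ is smooth in $C^{1,1/2}$, with linear part $h-y$. The implicit function theorem gives a unique small $y$ with $\Pi\hat k=0$. It is $G_P$-invariant, and its norm is at most $C\eta$.

Solve $\Gamma'=\Gamma L$, $\Gamma(0)=I$, in the group $\R_+\cdot SO(n)$, and set $F(x)=\Gamma(s)(x+\zeta(x))$. Then $DF=\Gamma\Xi$ and $|\log|F|-s|\leq C\eta(1+|s|)$. Thus $F$ is a proper local diffeomorphism of the simply connected space $\R^n_*$, hence a diffeomorphism. On $\An(j,9)$ it is $C\eta$-close to the isometry $\Gamma(j)$. Moreover $k\circ F=\Gamma\hat k\Gamma^{-1}$, which bounds $k$.

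3. Given $\sigma$, choose $j$ such that $\Gamma(j)$ sends $\{s=j\}$ into $\An(\sigma,1)$. After composing $F$ with $\Gamma(j)^{-1}$, we may assume that $\Gamma(j)=I$ and $|\sigma-j|<1$. After subtracting a conformal Killing field, we may also assume that $\|\xi\|_{H^2(\An(\sigma,8))}\leq C\|\D\xi\|_{H^1(\An(\sigma,9))}$. Since $F$ is $C\eta$-close to the identity in $C^2$, the norm $\|\hat k-\D(\xi\circ F)\|_{H^1(\An(j,6))}$ is bounded by the right side of \eqref{loc}. On $\An(j,3)$ we have $\hat k=(1-\Pi)(\hat k-\D(\xi\circ F))$. As $F(\An(j,3))$ contains $\An(\sigma,1)$, this proves \eqref{loc}.
\end{proof}

Apply the lemma to the tensor $\hat g^\circ$ on the end at $P$, cut off in $\{0<s<1\}$. We take $F$ as a new coordinate, again called $x$. On $\{s\geq2\}$ we then have
$$\hat g=\Omega|x|^{-2}(I+k),\qquad\tr k=0,$$
where $1/2\leq\Omega\leq2$ and $\Omega$ is bounded in $C^{1,1/2}$. We carry these coordinates to the other ends by $G$.

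\begin{lemma}\label{decay}
Under the hypotheses of Theorem \ref{rig}, we have, in Euclidean norms,
$$\int_{|x|>1}\bigl(|Dk|^2+|x|^{-2}|k|^2\bigr)dx<\infty,\qquad|k|+|x||Dk|\to0\quad\text{as }|x|\to\infty.$$
\end{lemma}

\begin{proof}
For large $R$, let $\varrho=1/\cosh(s-\log R)$. Then $g_R=\varrho^2|x|^{-2}dx^2$ is a round metric on $S_n=\R^n\cup\{\infty\}$, and $\varrho$ is comparable to the distance to $\{0,\infty\}$. In this proof, derivatives and norms are those of $g_R$, and $\|\cdot\|$ is the $H^1$ norm. We have $|k|+\varrho|\nabla k|\leq C\eta$.

By Hardy's inequality, $\|k\|^2$ is comparable to the squared cylindrical $H^1$ norm with weight $\varrho^{n-2}$. In particular $\|k\|\leq C\eta$. Square \eqref{loc}, multiply by $\varrho(\sigma)^{n-2}$ and integrate in $\sigma$. For small $\eta$ this gives
\begin{equation}\label{glob}
\|k\|\leq C\|k-\D\xi\|\qquad\text{for all }\xi\in H^2(S_n).
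\end{equation}
Let $k'=\chi(s)k$, with $\chi$ as above, so that $\|k-k'\|^2\leq CR^{2-n}$. Take the York decomposition $k'=k^{TT}+\D\xi$. Here $k^{TT}$ is trace-free and divergence-free, and $\xi$ is $G_P$-invariant with $\|\xi\|_{H^2}\leq C\|k'\|$. By \eqref{glob},
\begin{equation}\label{TT}
\|k'\|^2\leq C\|k^{TT}\|^2+CR^{2-n}.
\end{equation}

Put $\gamma=g_R((I+k')\cdot,\cdot)$, $v=\frac{n-2}{2n}\dv\xi$ and $\F_\gamma(u)=E_\gamma(u)-Y_n\|u\|^2_{L^N(\gamma)}$. The part of $(1+v)^{4/(n-2)}\gamma$ which is linear in $(k',v)$ is $k^{TT}+\mathcal L_\xi g_R$. The metric $g_R$ is critical for $J$, and Lie derivatives lie in the kernel of the Hessian. By the second variation formula \cite[Chapter 4]{Bes}, the Taylor polynomial of order two of $\F_\gamma(1+v)$ in $(k',v)$ is
$$-\frac14\int\bigl(|\nabla k^{TT}|^2+2|k^{TT}|^2\bigr).$$
This identity extends from smooth data to $H^1$ by density. By \eqref{E}, the remainder in $E_\gamma(1+v)$ is at most $C$ times the integral of
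$$|k'|\bigl(|\nabla k'|^2+|dv|^2+|k'|^2+v^2\bigr)+|\nabla k'||v||dv|+|\nabla k'|^2(|v|+v^2).$$
Hardy's inequality and $\|v\|\leq C\|k'\|$ bound this integral by $C\eta\|k'\|^2$. By Sobolev's inequality, the remainder in the volume term is at most $C\eta^{\min(1,N-2)}\|k'\|^2$. For small $\eta$, \eqref{TT} therefore gives
\begin{equation}\label{gain}
\F_\gamma(1+v)\leq-c\|k'\|^2+CR^{2-n}.
\end{equation}

The linearized scalar curvature of $k^{TT}+\mathcal L_\xi g_R$ vanishes. That is, $a(\Delta v+nv)=\dv\dv k'$. So on any ball $B_r$ with $r\leq1$,
$$\sup_{B_{r/2}}|v|\leq Cr^{1-n/2}\|k'\|+Cr\sup_{B_r}|\nabla k'|.$$
Taking $r$ comparable to $\varrho$, we get $\varrho^{(n-2)/2}|1+v|\leq C$ on $S_n$. Next take the ball centered at $0$ with $r=\Lambda/R$, where $\Lambda\geq100$ is fixed. Since $|\nabla k'|\leq CR$ on this ball,
\begin{equation}\label{tail}
R^{2-n}\sup_{s\leq3}(1+v)^2\leq C\Lambda^{2-n}\|k'\|^2+C\Lambda^2R^{2-n}.
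\end{equation}

Choose smooth functions $\vartheta_1,\vartheta_2$ of $s$ with $\vartheta_1^2+\vartheta_2^2=1$, such that $\vartheta_1=0$ for $s\leq2$ and $\vartheta_1=1$ for $s\geq3$. With $u=1+v$ we have
$$E_\gamma(\vartheta_1u)+E_\gamma(\vartheta_2u)=E_\gamma(u)+a\int\bigl(|d\vartheta_1|_\gamma^2+|d\vartheta_2|_\gamma^2\bigr)u^2dv_\gamma.$$
Also $\|u\|_N^2\leq\|\vartheta_1u\|_N^2+\|\vartheta_2u\|_N^2$, and $E_\gamma\geq0$ for small $\eta$ by Hardy's inequality. Hence
\begin{equation}\label{cut}
\F_\gamma(\vartheta_1u)\leq\F_\gamma(u)+CR^{2-n}\sup_{s\leq3}u^2.
\end{equation}
In the metric $\hat g$, the function $\vartheta_1u$ corresponds to $(\varrho^2/\Omega)^{(n-2)/4}\vartheta_1u$. This function is $G_P$-invariant and bounded by $C$, and its $L^N$ norm is at least $c$. Applying \eqref{sob} to the sum of its $m$ translates gives $\F_\gamma(\vartheta_1u)\geq0$.

Choose $\Lambda$ large. Then \eqref{gain}, \eqref{tail} and \eqref{cut} give $R^{n-2}\|k'\|^2\leq C$. Since $R\varrho\to2|x|$ as $R\to\infty$, Fatou's lemma proves the first assertion. The second follows from the first and from the $C^{1,1/2}$ bound on the cylinder.
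\end{proof}

We use the positive mass theorem in the following form.

\begin{theorem}[\cite{SY}, {\cite[Corollary 1.6]{BW}}]\label{pmt}
Consider a smooth complete scalar-flat manifold of dimension $n\geq3$ with finitely many ends. Suppose that each end is the exterior of a ball in $\R^n$, with metric $w^{4/(n-2)}dx^2$ and $w=1+A|x|^{2-n}+O(|x|^{1-n})$. Then $A\geq0$ on each end.
\end{theorem}

The statement in \cite{BW} assumes positive scalar curvature. One reduces to it by a conformal factor $1+\e f$, where $f\to0$ at infinity and $-\Delta f$ is positive and rapidly decreasing.

\begin{proof}[Proof of Theorem \ref{rig}]
Let $g$ be an invariant $C^{1,1/2}_{loc}$ metric, conformal to $\hat g$ and equal to $I+k$ far out on each end. The new coordinates are only $C^{2,1/2}$. Mollifying them on a fixed annulus gives a $C^2$-compatible smooth structure on $X$ in which they are smooth near infinity. We use this structure, and we take in \eqref{E} a background metric which is Euclidean near infinity.

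Let $\mathcal H$ be the completion of $C^1_c(X)$ for the norm $\|dz\|_2$. The Hardy and Sobolev inequalities hold in $\mathcal H$. On the ends, $|Z_g|\leq C|Dk|$ and $|Q_g|\leq C|Dk|^2$. By Lemma \ref{decay}, formula \eqref{E} defines $E_g(1+z)$ as a continuous quadratic polynomial in $z\in\mathcal H$.

The same lemma gives $E_g(z)\geq\|dz\|_2^2/C'-C'\int_Kz^2$ for some compact invariant set $K$. By \eqref{spec}, $\int_Kz^2\leq C'E_g(z)$. So $E_g$ is coercive on $\mathcal H$, and
$$\mathcal M(g)=\min_{z\in\mathcal H}E_g(1+z)$$
has a unique minimizer $w=1+z$. By uniqueness, $w$ is invariant and equal to $|w|$. It solves $-a\Delta_gw+R_gw=0$ weakly. The Harnack inequality and local estimates \cite[Chapter 8]{GT} show that $w>0$, that $w\in C^{1,1/2}_{loc}$ and, since $z\in L^N$, that $w\to1$ at infinity.

1. \emph{We have $\mathcal M(g)\geq0$.} By density and averaging, it suffices to prove $E_g(f)\geq0$ for invariant $f\in C^1$ equal to $1$ on the sets $\{|x|\geq r_1\}$, with $r_1$ large. Let $U=(1+|x|^2/R^2)^{-(n-2)/2}$. Define $u_R=U$ on these sets and $u_R=U(r_1)f$ elsewhere. For large $R$ we have $|x|^{(n-2)/2}U\leq R^{(n-2)/2}$ and $\|u_R\|_N^N\geq c\,mR^n$. So \eqref{sob} applies after the conformal change, and $E_g(u_R)\geq Y_nm^{2/n}\|u_R\|_N^2$.

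On $\{|x|>r_1\}$, the terms of $E_g(u_R)$ which are linear in $k$ are
$$-\int\bigl(ak_{ij}\partial_iU\partial_jU+\partial_jk_{ij}\partial_i(U^2)\bigr)=\int k_{ij}\bigl(\partial_i\partial_j(U^2)-a\partial_iU\partial_jU\bigr)+O(R^{-2}).$$
The last integral vanishes, because the bracket is a multiple of $\delta_{ij}$. The remaining terms involving $k$ are $Q_gU^2+O(|k|^2|DU|^2+|k||Dk||DU|)$. Since $|DU|\leq C/|x|$, Lemma \ref{decay} and dominated convergence give
$$E_g(u_R)=m\,a\int_{\R^n}|DU|^2dx+E_g(f)+o(1).$$
Since $U^N\leq\min(1,R^2/|x|^2)$, we also have $\int|k|^2U^N=o(R^2)$. Thus $\|u_R\|_N^N=m\int_{\R^n}U^N+o(R^2)$, and
$$Y_nm^{2/n}\|u_R\|_N^2=mY_n\|U\|^2_{L^N(\R^n)}+o(1)=m\,a\int_{\R^n}|DU|^2dx+o(1).$$
Hence $E_g(f)\geq0$.

2. \emph{We have $\mathcal M(g+t\kappa)\leq0$ for each symmetric tensor $\kappa\in C^1_c$ and all small $|t|$.} The coefficients of the quadratic polynomial depend continuously on the metric, for the norm
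$$\sup\bigl(|h|+(1+|x|)|\nabla h|\bigr)+\|\nabla h\|_2,$$
where $|x|$ is extended to all of $X$ as a positive continuous function. So coercivity persists near $g$, and $\mathcal M$ is continuous there. By Lemma \ref{decay}, $g+t\kappa$ is a limit in this norm of smooth metrics $g'$ which are Euclidean near infinity. The minimizer for such a $g'$ is positive and has expansions $w'=1+A_i|x|^{2-n}+O(|x|^{1-n})$ on the ends. The metric $w'^{4/(n-2)}g'$ is complete and scalar-flat. Integration by parts and Theorem \ref{pmt} give
$$\mathcal M(g')=-a(n-2)\omega_{n-1}\sum_iA_i\leq0.$$

3. It follows that $t=0$ is a local maximum of $\mathcal M(g+t\kappa)$. By coercivity this function is differentiable, and its derivative at $0$ is that of $E_{g+t\kappa}(w)$. So $\tilde g=w^{4/(n-2)}g$ is critical for the total scalar curvature under compactly supported variations. In other words, it is weakly Ricci-flat. Being $C^{1,1/2}$, it is smooth in harmonic coordinates by elliptic regularity \cite{DK}. It is complete and tends to the Euclidean metric on each end, so its asymptotic volume ratio is $m$. By the Bishop--Gromov theorem, $m=1$ and $(X,\tilde g)$ is isometric to $\R^n$.
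\end{proof}

\section{Proof of the main theorem}

In this section $|dF|$ is the operator norm. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and is supported in $[0,2)$.

\begin{lemma}\label{key}
Given $q\geq N$ and $0<\eta\leq\eta_0$, there is $\delta=\delta(n,q,\eta)\in(0,\eta]$ with the following property. Let $m<\infty$ and let $g$ be a continuous invariant metric. Suppose that $(g_j)$ satisfies $S(Y_nm^{2/n},q)$ and $|g_j-g|_g\leq\delta$. Then $m=1$, and there is a homeomorphism $F\in W^{1,n}(M,S_n)$ with $|dF|_g^n\leq(1+C\eta)|\Jac_gF|$ almost everywhere.
\end{lemma}

\begin{proof}
Put $\mu=Y_nm^{2/n}$ and choose $P$ with $\mathrm{card}\,O_G(P)=m$. Take a smooth invariant metric $g_\circ$ with $|g_\circ-g|_g\leq\delta$ which is flat near $O_G(P)$. It is obtained by smoothing, averaging over $G$, and cutting off in normal coordinates. By compactness of $M$, every orbit contains $m$ points whose mutual distances have a uniform positive lower bound. After multiplying all metrics by a large constant, we may assume that this bound is $6$, that $g_\circ$ has geometry bounded by $1$, and that the balls of radius $2$ about the points of $O_G(P)$ are disjoint and Euclidean.

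Let $z$ be normal coordinates on these balls. For $L\geq1$, multiply $g_\circ$ and the $g_j$ there by
$$\Bigl(\chi(|z|)(|z|^2+L^{-2})^{-1/2}+1-\chi(|z|)\Bigr)^2\geq\frac19.$$
Call $b_L$ the metric obtained from $g_\circ$. Its geometry is bounded by a dimensional constant, because the metrics $dz^2/(|z|^2+L^{-2})$ on $\R^n$ are all isometric to one asymptotically cylindrical metric. Theorem \ref{reg}, with a constant $A=A(n)$ fixed below, gives metrics $\hat g_L$ with $\|\hat g_L-b_L\|_{C^{1,1/2}}\leq\eta$.

We claim that $\hat g_L$ satisfies \eqref{spec} on $M$ for every $V$ as in Theorem \ref{rig}. Otherwise the lowest eigenvalue of the form $E_{\hat g_L}(u)-\int Vu^2$ is negative. By \eqref{E} it is at least $-C$. It is simple, and has a positive invariant eigenfunction $u=e^{(n-2)\psi/2}$. The equation for $u$ is in divergence form. The coefficients under the divergence are bounded in $C^{1/2}$ and the others in $L^\infty$, by dimensional constants. The Harnack and Schauder estimates \cite[Theorems 8.20 and 8.32]{GT} give $\|d\psi\|_{C^{1/2}}\leq C$, with $C$ independent of $A$.

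The orbit of a maximum point of $\psi$ contains $m$ points at mutual $b_L$-distance at least $2$. Hence $m\max e^{n\psi}\leq C\int e^{n\psi}dv_{b_L}$. So $\psi$ satisfies \eqref{adm} for a suitable $A(n)$. But then $E_{\hat g_L}(u)\geq\mu\|u\|_N^2\geq\int Vu^2$, a contradiction.

Let $L\to\infty$. On $X=M\setminus O_G(P)$ the metrics $b_L$ converge to a metric $b$ with cylindrical ends, in the coordinates $x=z/|z|^2$. A subsequence of $\hat g_L$ converges in $C^1_{loc}$ to a metric $\hat g$ with $\|\hat g-b\|_{C^{1,1/2}}\leq\eta$. Inequality \eqref{spec} passes to the limit when $u$ and $V$ have compact support and $\|V\|_{n/2}<\mu$. It follows in general by approximation.

Theorem \ref{rig} gives $m=1$ and a conformal diffeomorphism $(X,\hat g)\to\R^n$. This extends to a homeomorphism $F:M\to S_n$. Since $\hat g$ is $C\eta$-close to a conformal multiple of $g$, the distortion bound holds. It implies $\int|dF|^n<\infty$, so $F\in W^{1,n}(M,S_n)$.
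\end{proof}

\begin{proof}[\textbf{Proof of the main theorem}]
Suppose first that $m=\infty$. Item (2) is then clear. For item (1), let $\eta$ be small. After rescaling, $g$ is as close as we wish to a smooth invariant $b$ with geometry bounded by $1$ and $|\Rm_b|\leq\eta$. Put $\mu=\vol(b)^{2/n}$. Suppose that $\mu_G(g')\geq\mu$ and $|g'-b|_b\leq\delta(n,1,N,\eta)$. Theorem \ref{reg}, applied to the constant sequence $g'$ and to $\psi=0$, gives $\mu\leq J(\hat g)\leq C\eta\mu$. This is false for small $\eta=\eta(n)$, so the supremum is finite.

From now on $m<\infty$ and $\mu=Y_nm^{2/n}$.

1. \emph{If $g_j\to g$ uniformly and $(g_j)$ satisfies $S(\mu,q)$, then \eqref{H} fails.} Lemma \ref{key} gives $m=1$ and quasiconformal homeomorphisms $F_i:M\to S_n$ with $\int|dF_i|_g^n\,dv_g\to\omega_n$. Normalize them at three points by M\"obius transformations. By the compactness theorems for quasiconformal maps \cite[\S\S19--21]{Vai}, applied in charts, a subsequence converges uniformly. Near each point, the limit $F$ is either constant or a quasiconformal embedding. It is not constant and $M$ is connected, so it is a local homeomorphism. It is therefore a covering of $S_n$, hence a homeomorphism. By lower semicontinuity,
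$$\int|dF|_g^n\,dv_g\leq\omega_n=\int|\Jac_gF|\,dv_g.$$
Thus $dF$ is conformal almost everywhere.

2. \emph{Item (1).} A sequence of smooth invariant metrics near $g$ with $\liminf\mu_G(g_j)\geq\mu$ satisfies $S(\mu,N)$. If no $\delta$ worked, such a sequence would converge uniformly to $g$, contrary to step 1. The dimensional value of $\delta$ is given by Lemma \ref{key} with $q=N$ and $\eta=\eta_0$.

3. \emph{Item (2).} Suppose that $\mu_G(g)\geq\mu$. Take smooth invariant $g_j\to g$ in $C^0\cap W^{1,p}$. Put $q=\max(N,2p/(p-2))$ and $\F_g(u)=E_g(u)-\mu\|u\|_{L^N(g)}^2$. We have $Z_{g_j}\to Z_g$ in $L^p$ and $Q_{g_j}\to Q_g$ in $L^{p/2}$. H\"older's inequality gives, for some $\e_j\to0$,
$$|\F_{g_j}(u)-\F_g(u)|\leq\e_j\bigl(\|du\|_2^2+\|u\|_q^2\bigr),\qquad\F_g(u)\geq\|du\|_2^2-C'\|u\|_q^2.$$
For positive invariant $u$ we have $\F_g(u)\geq0$, so $\F_g(u)\geq\e_j\F_g(u)$ for large $j$. Hence $\F_{g_j}(u)\geq-(C'+1)\e_j\|u\|_q^2$. This is $S(\mu,q)$, contrary to step 1.

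4. \emph{The counterexample for $p=2$.} We first show that there is $\Lambda$ with the following property. If an open subset $\mathcal U$ of the flat torus $\R^n/\mathbb Z^n$ has first Dirichlet eigenvalue at least $\Lambda$, then
\begin{equation}\label{tor}
a\|du\|_2^2\geq Y_n\|u\|_N^2\qquad\text{for all }u\in C_c^\infty(\mathcal U).
\end{equation}
Subsets of the torus whose volume is at most some $v_0>0$ satisfy the Euclidean isoperimetric inequality \cite{MJ}. Replace $u$ by $|u|$, and let $t\geq0$ be the least number with $\vol\{u>t\}\leq v_0$. Symmetrize $(u-t)_+$ in a Euclidean ball of volume $v_0$, add $t$, and extend to $\R^n$ by a multiple of $|x|^{2-n}$. The P\'olya--Szeg\H o and Sobolev inequalities give
$$Y_n\|u\|_N^2\leq Y_n\|u1_{\{u>t\}}\|_N^2+Y_nt^2\leq a\int_{\{u>t\}}|du|^2+Ct^2.$$
On the other hand, $\int_{\{u\leq t\}}|du|^2\geq\Lambda\int\min(u,t)^2\geq\Lambda v_0t^2$. This proves \eqref{tor} for large $\Lambda$.

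We now distort a Cantor set by radial stretchings, a device of F.~Gehring and J.~V\"ais\"al\"a \cite{GV}. Let $\ell$ be large and $\rho=\ell^{-1/(n-2)}$. Place in the open unit ball $\ell$ balls of radius $\rho$ whose closed doubles are disjoint and lie in it. Repeat by similarity in each ball. Generation $j$ consists of $\ell^j$ balls of radius $\rho^j$. Let $\Sigma$ be the limit set.

Let $\beta_j=cj^{-2/3}$, with $c$ small. On the double of a ball of generation $j$ with center $x_0$, put
$$\chi_j(x)=\chi(|x-x_0|/\rho^j),\qquad f_j(x)=x+\beta_j\chi_j(x)(x-x_0).$$
Elsewhere put $\chi_j=0$ and $f_j(x)=x$. The limit $\Phi=\lim f_1\circ\dots\circ f_j$ is a homeomorphism of the cube $\mathcal Q=[-2,2]^n$, and a diffeomorphism off $\Sigma$. It sends the balls of generation $j$ to balls of radius $r_j=\rho^j\prod_{i\leq j}(1+\beta_i)$. Define
$$g=(\det D\Phi)^{-2/n}\Phi^*dx^2=dx^2+\sum_jh_j.$$
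Here $h_j$ is smooth and supported in the closed annuli of generation $j$, and $|h_j|+\rho^j|Dh_j|\leq C\beta_j$. So $g$ extends continuously across $\Sigma$. It lies in $W^{1,2}$, since $\ell\rho^{n-2}=1$ and $\sum\beta_j^2<\infty$.

Let $u$ be smooth on $\mathcal Q$ and zero near $\Phi(\Sigma)$. Let $u_j$ be its mean over the images of the balls of generation $j$. Poincar\'e's inequality on these images gives
$$|u_{j+1}-u_j|^2\leq C\ell^{-j}r_j^{2-n}\|du\|_2^2\leq Ce^{-cj^{1/3}}\|du\|_2^2.$$
As $u_j=0$ for large $j$, we get $|u_0|\leq C\|du\|_2$, and then $\int_{\mathcal Q}u^2\leq C\int_{\mathcal Q}|du|^2$. Tile the torus by small copies of $\mathcal Q$, and keep the names $g,\Phi,\Sigma,\chi_j$. If the copies are small enough, the complement $\mathcal U$ of $\Phi(\Sigma)$ satisfies \eqref{tor}. By conformal covariance, $E_g(u)\geq Y_n\|u\|_N^2$ for every smooth $u$ vanishing near $\Sigma$.

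Finally let $\vartheta_j=1-j^{-1}\sum_{j<i\leq2j}\chi_i$. These functions take values in $[0,1]$, vanish near $\Sigma$, and tend to $1$ almost everywhere. They satisfy $\|d\vartheta_j\|_2^2\leq C'/j$. Since $Z_g\in L^2$ and $Q_g\in L^1$, we have $E_g(\vartheta_ju)\to E_g(u)$ for every smooth $u$. Therefore $\mu_{\{\mathrm{id}\}}(g)\geq Y_n$, although the torus is not homeomorphic to $S_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Here $Z_g\in L^n$ and $Q_g\in L^{n/2}$. Approximating them by bounded fields shows that $E_g(u)-a\|du\|_2^2$ is a compact quadratic form on $H^1$. Hence $\mu=\mu_G(g)$ is finite, and a minimizing sequence with $\|u_j\|_N=1$ is bounded in $H^1$. Pass to a subsequence such that $u_j\rightharpoonup u\geq0$ and $\|u_j-u\|_N\to\lambda$.

We apply the concentration-compactness lemma of P.-L.~Lions \cite{Lio}, whose sharp constant only requires $g$ to be continuous. The measures $|u_j-u|^Ndv_g$ converge to a sum of atoms $\sum\nu_x\delta_x$, and $\liminf a\|d(u_j-u)\|_2^2\geq Y_n\sum\nu_x^{2/N}$. By invariance, the atoms form finite orbits on which $\nu_x$ is constant. So $\lambda=0$ if $m=\infty$. Otherwise, using the Brezis--Lieb lemma,
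$$\mu\geq\mu\|u\|_N^2+Y_nm^{2/n}\lambda^2,\qquad\|u\|_N^N+\lambda^N=1.$$
Since $\mu<Y_nm^{2/n}$ by the main theorem, we again get $\lambda=0$. Thus $u$ is a minimizer, and it solves $-a\Delta_gu+R_gu=\mu u^{N-1}$ weakly. Testing with $1/(u+\e)$ bounds $\|d\log(1+u/\e)\|_2$ independently of $\e$. By Poincar\'e's inequality, $u$ cannot vanish on a set of positive measure.

For the last assertion, let $f=\e\chi(2|x|)\sin(x_1/\e^2)$ and
$$g_\e=dx_1^2+e^{2f}dx_2^2+e^{-2f}dx_3^2+\sum_{i>3}dx_i^2.$$
As $\e\to0$, we have $g_\e\to dx^2$ uniformly, while
$$E_{g_\e}(\chi(|x|))=-2\int(\partial_1f)^2dx+O(1)\to-\infty.$$
Insert rescaled copies of $g_{1/j}$ into disjoint balls of radius $2r_j$ in a flat torus. If $r_j\to0$ fast enough, then $\sum r_j^{n-p}\|Dg_{1/j}\|_p^p<\infty$ for every $p<n$. The resulting metric is continuous and lies in all these spaces $W^{1,p}$. By scale invariance its Yamabe constant is $-\infty$, so there is no minimizer.
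\end{proof}

\end{document}
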